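\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Sums of eight fifth powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every integer is a sum of eight fifth powers of integers.
The previous bound in this case of Wright's easier Waring problem (1934) was ten.
\end{abstract}

\maketitle

Although allowing signs makes the finiteness statement in Waring's problem elementary, the least number of summands is then unknown for every exponent above 2. Let $v(k)$ be the smallest $s$ such that every integer can be written as $\pm x_1^k\pm\cdots\pm x_s^k$ with $x_i\in\z$. One knows that $v(2)=3$, that $v(3)$ is 4 or 5, and that $v(4)$ is 9 or 10.

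The first wide gap is at $k=5$, where the signs can be absorbed and the classical bounds are $5\leq v(5)\leq 10$; see \cite[Secs.21.7--21.8]{HW}. The lower bound holds since fifth powers are $0,\pm1$ modulo 11. For the upper bound one uses the identity
$$
(t+3)^5-2(t+2)^5+t^5+(t-1)^5-2(t-3)^5+(t-4)^5=720t-360,
$$
which has 8 terms, and adds 2 more fifth powers to reach every class modulo 720.

We save one summand in each of these steps. First, there is a 4-parameter family of identities with 7 terms. Here is one of its members.

\begin{exmp}\label{main.exmp}
Set $s:=1023^2(t^4+10t^2+80t+3999625)$. The sum of the fifth powers of the 7 polynomials
$$
20\pm 2s,\quad -320\pm s,\quad 2046(t^2+2005),\quad 2046(1995-t^2),\quad 40920(t-1)
$$
has degree 1 in $t$, with leading coefficient $-3999620\cdot 40920^5$.
\end{exmp}

All values of this sum at integers are divisible by 11, so adding one fifth power misses most integers. The second point is that one more power does suffice if the identity is chosen to fit the integer that we want to represent. The exponent of the last summand hardly matters.

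\begin{thm}\label{main.thm}
Let $n\neq 0$ be an integer and $d\geq 1$ an odd integer. Then
$$
x_1^5+\cdots+x_7^5+z^d=n
\eqno{(\ref{main.thm}.1)}
$$
has infinitely many integer solutions. More precisely, it has a solution in $\z[T]$ with $\deg z=1$ and $\deg x_i\leq 4d$.
\end{thm}

Taking $d=5$ gives the following.

\begin{cor}\label{main.cor}
Every integer is a sum of 8 fifth powers of integers. That is, $v(5)\leq 8$. \qed
\end{cor}

\begin{say}[Steps of the proof]
A suitable sum of 4 fifth powers is a multiple of a square plus a constant (\ref{four.say}), and a suitable sum of 3 fifth powers is a multiple of a square plus a linear polynomial (\ref{three.say}). We make the squares cancel in (\ref{seven.prop}). Then (\ref{main.thm}.1) becomes linear in one unknown, and only integrality is at issue.

This is a condition on the 4 parameters at each prime $p$. For $p\notin\{2,3,5,11\}$ it can be met by an identity that is nondegenerate modulo $p$. For the other 4 primes we use degenerations of the family; see Section~\ref{small.sec}.

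It remains to find rational parameters that work for all primes at once. Approximating a parameter at finitely many primes creates new primes where the identity degenerates. So we choose the parameters one at a time, and use the later ones to handle the primes created by the earlier ones. The primes created by the last parameter are controlled by Dirichlet's theorem. This is done in (\ref{global.prop}), and Theorem~\ref{main.thm} follows in (\ref{main.pf}).
\end{say}

\begin{say}[Previous results on sums with signs]\label{prev.say}
The function $v(k)$ was introduced in \cite{Wri}. Bounds for small $k$ are given in \cite{FW}, the result on $v(4)$ is in \cite{Hun}, and \cite{Cho00} shows that $v(7)\leq 12$. For surveys see \cite[Chap.12]{Bor} and \cite{Vav}. We know of no earlier improvement on $v(5)\leq 10$. If denominators are allowed, then 6 fifth powers suffice by \cite{Cho89}.

These results rest on polynomial identities, as does the theorem of \cite{Dem} that every integer $\not\equiv\pm4 \bmod 9$ is a sum of 4 cubes. Grouping the summands into pairs $a\pm s$, and rescaling the pairs so that leading terms cancel, is a classical device in such work. Completing the square in such pairs, in order to treat several fifth powers as one square, is used in \cite{KW}. Our way of choosing parameters successively is an elementary instance of the fibration method; compare \cite{CTX}.

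The circle method bounds $v(k)$ through the inequality $v(k)\leq G(k)+1$, where $G(k)$ is the number of positive $k$th powers needed for all large integers. By \cite{CD, Dav} this gives $v(k)=O(k)$. For $k=5$ it needs many more variables than the algebraic method; for instance, \cite{VW} proves that $G(5)\leq 17$.
\end{say}

Corollary~\ref{main.cor} does not determine $v(5)$; the values $5,6,7,8$ remain possible. The usual counting heuristic suggests the following, which we do not prove.

\begin{conj}
Every integer is a sum of 6 fifth powers of integers.
\end{conj}

\section{Constructing the identities}

In this section we work over a field $K$ of characteristic 0.

\begin{notation}\label{pair.not}
Write
$$
\Pi(a,s):=(a+s)^5+(a-s)^5=2a^5+20a^3s^2+10as^4.
\eqno{(\ref{pair.not}.1)}
$$
Completing the square gives
$$
\Pi(a,s)=10a(s^2+a^2)^2-8a^5.
\eqno{(\ref{pair.not}.2)}
$$
\end{notation}

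\begin{say}[Four fifth powers]\label{four.say}
Take 2 pairs whose $s^4$ terms cancel. By (\ref{pair.not}.1),
$$
\Pi(h,\mu s)+\Pi(-\mu^4h,s)=2(1-\mu^{20})h^5+20\mu^2(1-\mu^{10})h^3s^2.
\eqno{(\ref{four.say}.1)}
$$
Since $h$ occurs to an odd power in the coefficient of $s^2$, this coefficient can be put into any square class.
\end{say}

\begin{say}[Three fifth powers]\label{three.say}
Next we take a pair with $s$ quadratic in $t$, and add a linear term inside the square in (\ref{pair.not}.2). The resulting error has degree 5, and we want it to be a fifth power up to linear terms. This is achieved by the identity
$$
(t-5)\bigl((t^2+5)^2+40(t-5)\bigr)=(t-1)^5-380t+876,
\eqno{(\ref{three.say}.1)}
$$
both sides of which equal $t^5-5t^4+10t^3-10t^2-375t+875$.

For $\theta\in K$ set
$$
\begin{array}{rcl}
\gamma&:=&\theta^5/1600,\\[.5ex]
P(t)&:=&(t^2+5)^2+80(t-5),\\[.5ex]
L(t)&:=&\theta^5\bigl((380-\gamma^2)t+5\gamma^2-876\bigr)-8\gamma^5.
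\end{array}
\eqno{(\ref{three.say}.2)}
$$
With $Z:=(t^2+5)^2+\gamma^2$ we have $P+\gamma^2=Z+80(t-5)$. Hence, using (\ref{three.say}.1),
$$
\begin{array}{rcl}
10\gamma\bigl((P+\gamma^2)^2-Z^2\bigr)
&=&1600\gamma\,(t-5)\bigl(Z+40(t-5)\bigr)\\[.5ex]
&=&\theta^5\bigl((t-1)^5-380t+876+\gamma^2(t-5)\bigr).
\end{array}
$$
By (\ref{pair.not}.2), $\Pi(\gamma,t^2+5)=10\gamma Z^2-8\gamma^5$. Therefore
$$
\Pi(\gamma,t^2+5)+\theta^5(t-1)^5=10\gamma\bigl(P(t)+\gamma^2\bigr)^2+L(t).
\eqno{(\ref{three.say}.3)}
$$
\end{say}

\begin{defn}\label{adm.defn}
A quadruple $\ba=(\mu,\theta,\rho,h)\in K^4$ is {\it admissible} if
$$
\mu,\quad 1-\mu^{10},\quad \theta,\quad 380-\gamma^2,\quad \rho,\quad h
\eqno{(\ref{adm.defn}.1)}
$$
are all nonzero. For such $\ba$ set
$$
g:=-2(1-\mu^{10})\rho^2h,\qquad b:=\frac{g}{\gamma},\qquad
s(t):=\frac{\rho b^2}{\mu h}\bigl(P(t)+\gamma^2\bigr),
\eqno{(\ref{adm.defn}.2)}
$$
and define $x_1,\dots,x_7\in K[t]$ by
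$$
\begin{array}{ll}
x_1,x_2:=h\pm\mu s(t), & x_3,x_4:=-\mu^4h\pm s(t),\\[.5ex]
x_5,x_6:=g\pm b(t^2+5),\quad & x_7:=\theta b(t-1).
\end{array}
\eqno{(\ref{adm.defn}.3)}
$$
Example~\ref{main.exmp} is the case $\ba=(2,20,10,20)$.
\end{defn}

\begin{prop}\label{seven.prop}
For admissible $\ba$ the following hold.
\begin{enumerate}
\item $\sum_i x_i^5=2(1-\mu^{20})h^5+b^5L(t)$. Writing this as $At+B$, we have $A=b^5\theta^5(380-\gamma^2)\neq 0$.
\item Each $x_i$ is $h$ times a polynomial in $\mu^{\pm1},\theta^{\pm1},\rho,t$ with coefficients in $\z[\frac1{10}]$. In particular, replacing $h$ by $\lambda h$ multiplies every $x_i$ by $\lambda$.
\item Setting $\rho=0$ in these expressions gives $(h,h,-\mu^4h,-\mu^4h,0,0,0)$.
\end{enumerate}
\end{prop}

Proof. Add (\ref{four.say}.1) to $b^5$ times (\ref{three.say}.3). The left side is $\sum_i x_i^5$. On the right the squares cancel, since
$$
20\mu^2(1-\mu^{10})h^3s^2=20(1-\mu^{10})\rho^2h\,b^4(P+\gamma^2)^2=-10\gamma b^5(P+\gamma^2)^2.
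$$
This proves (1). The other claims follow from the formulas
$$
b=-\frac{2(1-\mu^{10})\rho^2}{\gamma}\,h\qtq{and}
s=\frac{4(1-\mu^{10})^2\rho^5(P+\gamma^2)}{\mu\gamma^2}\,h,
$$
together with the definition of $g$. \qed

\section{Local solutions}

For the rest of the paper, $n\neq 0$ and the odd number $d\geq 1$ are fixed.

\begin{defn}\label{good.defn}
An admissible $\ba\in\q_p^4$ is {\it good at $p$} if there are $t\in\q_p$ and $z\in\z_p$ such that
$$
x_1(t),\dots,x_7(t)\in\z_p\qtq{and} At+B+z^d=n.
$$
This is an open condition on $\ba$. Indeed, keep $z$ fixed. Then $t=(n-B-z^d)/A$ and the $x_i(t)$ depend continuously on $\ba$, and $\z_p$ is open in $\q_p$.
\end{defn}

For large primes we need points on 2 curves.

\begin{lem}\label{weil.lem}
There is a $C\geq 11$, depending only on $d$, such that the following hold for every prime $p>C$.
\begin{enumerate}
\item For all $\omega,m\in\z_p^\times$ there are $\lambda\in\z_p^\times$ and $z\in\z_p$ with $\omega\lambda^5+z^d=m$.
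\item There are $t\in\z_p$ and $\theta\in\z_p^\times$ such that $P(t)+\gamma^2=0$, and both $380-\gamma^2$ and $L(t)$ are units.
\end{enumerate}
\end{lem}

Proof. We use Weil's estimate in the following form: a geometrically irreducible, affine, plane curve of degree $e$ over $\f_p$ has $p+O_e(\sqrt p)$ points over $\f_p$ \cite{LW}. By Eisenstein's criterion, this applies to $y^k=f(x)$ whenever $f$ has a simple root in $\bar\f_p$.

For (1), consider $z^d=m-\omega\lambda^5$ modulo $p$. The right side has simple roots, and at most $d$ points have $\lambda=0$. So, for large $p$, there is a point with $\lambda\neq0$. Lift $z$ arbitrarily, and lift $\lambda$ by Hensel's lemma.

For (2), consider $\theta^{10}=-1600^2P(t)$ modulo $p$. If $P$ had no simple root, then $P=Q^2$ for a monic quadratic $Q$ over $\bar\f_p$. Then the quadratic $Q+t^2+5$ would divide $80(t-5)$, which is impossible. So the estimate applies. On this curve $\gamma^2=-P$, hence $380-\gamma^2=380+P$ and $L=\gamma R$, where
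$$
R:=1600\bigl((380+P)t-5P-876\bigr)-8P^2.
$$
Note that $R$ has degree 8 and leading coefficient $-8$. So $P\cdot(380+P)\cdot R$ vanishes at no more than 160 points of the curve, and for large $p$ there is another point. Lift $t$ arbitrarily, and lift $\theta$ by Hensel's lemma. \qed

\begin{lem}[Three criteria]\label{crit.lem}
Let $\ba=(\mu,\theta,\rho,h)\in\q_p^4$ be admissible.
\begin{enumerate}
\item If $p\nmid 10$ and the 6 numbers in {\rm(\ref{adm.defn}.1)} are units, then $\ba$ is good at $p$.
\item Assume that $p>C$ and $p\nmid n$. If, for some $t\in\q_p$, all the $x_i(t)$ are in $\z_p$ and $\sum_i x_i(t)^5$ is a unit, then $(\mu,\theta,\rho,\lambda h)$ is good at $p$ for some $\lambda\in\z_p^\times$.
\item Assume that $p\nmid 10dn$ and $\gcd(d,p-1)=1$. If $\mu,\theta,\rho$ are units and $h\in p\z_p$, then $\ba$ is good at $p$.
\end{enumerate}
\end{lem}

Proof. In case (1), the $x_i$ are in $\z_p[t]$ by (\ref{seven.prop}.2), so $B\in\z_p$. Also, $A$ is a unit. Thus $z=0$ and $t=(n-B)/A$ work.

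For (2), apply (\ref{weil.lem}.1) with $\omega=\sum_i x_i(t)^5$ and $m=n$, and use (\ref{seven.prop}.2).

In case (3) take $t=0$. The $x_i(0)$ are in $p\z_p$ by (\ref{seven.prop}.2), so $n-B$ is a unit. Since $d$ is prime to $p(p-1)$, every unit of $\z_p$ is a $d$th power. \qed

\section{The primes 2, 3, 5 and 11}\label{small.sec}

The aim of this section is the following.

\begin{prop}\label{local.prop}
For every prime $p$, some $\ba\in\q_p^4$ is good at $p$.
\end{prop}

We see in (\ref{local.pf}) that (\ref{crit.lem}.1) covers all but 4 primes. For these we study the values of $\sum_i x_i^5$ as the parameters degenerate.

\begin{notation}\label{omega.not}
Consider all admissible $\ba\in\q_p^4$ and all $t\in\q_p$ such that every $x_i(t)$ is in $\z_p$. Let $\Omega_p\subset\z_p$ be the closure of the set of the resulting sums $\sum_i x_i(t)^5$.

By (\ref{seven.prop}.2), $\Omega_p$ is stable under multiplication by fifth powers of units. For $p=2,3$ every unit is a fifth power. For $p=5$ the fifth powers of units make up the classes $\pm1,\pm7$ modulo 25, and for $p=11$ the classes $\pm1$ modulo 11.

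Since $\z_p$ is open, if a sequence of tuples $\bigl(x_1(t),\dots,x_7(t)\bigr)$, with $\ba$ and $t$ varying, converges to $(y_1,\dots,y_7)\in\z_p^7$, then $\sum_i y_i^5\in\Omega_p$.
\end{notation}

\begin{say}[The limit $\rho\to0$]\label{rho.say}
Fix nonzero $\mu,h\in\z_p$ with $\mu^{10}\neq1$. Take $\theta=1$, $t=0$, and let $\rho\to0$. Then (\ref{seven.prop}.3) shows that
$$
2(1-\mu^{20})h^5\in\Omega_p.
\eqno{(\ref{rho.say}.1)}
$$
Since $\Omega_p$ is closed, this holds for all $\mu,h\in\z_p$. In particular $2\in\Omega_p$.

As $\mu$ runs through $1+p\z_p$, the power $\mu^{20}$ runs through $1+25\z_5$ if $p=5$, and through $1+11\z_{11}$ if $p=11$. Thus
$$
25\z_5\subset\Omega_5\qtq{and} 11\z_{11}\subset\Omega_{11}.
\eqno{(\ref{rho.say}.2)}
$$
\end{say}

\begin{lem}[The limit $\theta\to\infty$]\label{theta.lem}
Let $\mu,\rho,h,\sigma\in\q_p^\times$ with $\mu^{10}\neq1$. Set
$$
g:=-2(1-\mu^{10})\rho^2h\qtq{and} s_0:=\frac{\rho(\sigma^2+g^2)}{\mu h}.
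$$
If the 6 numbers $h\pm\mu s_0$, $-\mu^4h\pm s_0$, $g\pm\sigma$ are in $\z_p$, then
$$
2(1-\mu^{20})h^5-8g^5\in\Omega_p.
$$
\end{lem}

Proof. Put $\kappa:=\sigma/g$. For $N\in\q_p^\times$ take
$$
\theta:=\kappa N^2\qtq{and} t:=\kappa^3N^5/40,
$$
and let $|N|_p\to\infty$. Then $\gamma=\kappa^5N^{10}/1600$, so $(\mu,\theta,\rho,h)$ is eventually admissible. We have $t^2=\kappa\gamma$, hence $bt^2=\sigma$. Moreover, $b$ is a constant times $N^{-10}$. Therefore
$$
b(t^2+5)\to\sigma,\qquad \theta b(t-1)\to0,\qquad b^2\bigl(P(t)+\gamma^2\bigr)\to\sigma^2+g^2.
$$
So $x_1(t),\dots,x_6(t)$ tend to the 6 numbers in the statement, and $x_7(t)\to0$. By (\ref{four.say}.1), the fifth powers of the limits add up to
$$
2(1-\mu^{20})h^5-10g(\sigma^2+g^2)^2+\Pi(g,\sigma).
$$
Now use (\ref{pair.not}.2). \qed

\begin{say}[The prime 2]\label{2.say}
We claim that $2\z_2\subset\Omega_2$. By (\ref{omega.not}) it is enough to find, for each $j\geq1$, an element of $\Omega_2$ with valuation $j$.

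Set $u:=2^{j-1}$, $\sigma:=u+1$ and $Y:=\sigma^2+u^2$. Note that $Y$ is odd. The polynomial $f(\mu):=\mu^2-\mu^{12}+16uY^2$ satisfies $16\mid f(1)$ and $f'(1)=-10$. By Hensel's lemma it has a root $\mu\in1+8\z_2$. Thus
$$
\mu^2(1-\mu^{10})=-16uY^2.
$$
Apply (\ref{theta.lem}) with $h:=\frac12$ and $\rho:=\mu/(4Y)$. Then $g=u$ and $s_0=\frac12$. The 6 numbers are $(1\pm\mu)/2$, $(-\mu^4\pm1)/2$ and $u\pm\sigma$, all in $\z_2$. Hence $\Omega_2$ contains
$$
\frac{1-\mu^{20}}{16}-8u^5=-\frac{(1+\mu^{10})uY^2}{\mu^2}-8u^5.
$$
On the right, the first term has valuation $j$ and the second has valuation $5j-2>j$, as needed.
\end{say}

\begin{say}[The prime 5]\label{5.say}
Apply (\ref{theta.lem}) with
$$
\mu=5,\qquad \rho=\tfrac15,\qquad h=-\frac{25}{2(1-\mu^{10})},\qquad \sigma=\sqrt{-1}\in\z_5.
$$
Then $g=1$ and $s_0=0$, so the 6 numbers are in $\z_5$. Thus $\Omega_5$ contains an element $\equiv-8\bmod 25$.
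\end{say}

\begin{say}[The prime 11]\label{11.say}
Here we use a zero of $s(t)$. Take $t=-1$, so $P(t)=-444$. Since $444\equiv4 \bmod 11$, there is a $\gamma\in\z_{11}$ with $\gamma^2=444$ and $\gamma\equiv2$. Then $1600\gamma\equiv-1$, so $1600\gamma=\theta^5$ for some $\theta\in\z_{11}$ with $\theta\equiv-1$. Set
$$
\mu=11,\qquad\rho=1,\qquad h=-\frac{\gamma}{2(1-\mu^{10})}\equiv-1.
$$
This quadruple is admissible, $b=1$ and $s(-1)=0$. So the $x_i(-1)$ are in $\z_{11}$, and
$$
\bigl(x_1(-1),\dots,x_7(-1)\bigr)\equiv(-1,-1,0,0,8,-4,2)\pmod{11}.
$$
Each of the 5 nonzero entries has fifth power $\equiv-1$. Thus $\Omega_{11}$ contains an element $\equiv-5\bmod 11$.
\end{say}

\begin{say}[Proof of Proposition~\ref{local.prop}]\label{local.pf}
If $p\notin\{2,3,5,11\}$, then $p-1\nmid10$, so tenth powers take at least 2 values on $\f_p^\times$. We can thus choose units $\mu,\theta$ such that $1-\mu^{10}$ and $380-\gamma^2$ are units. Then $(\mu,\theta,1,1)$ is good by (\ref{crit.lem}.1).

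For the other primes, (\ref{omega.not}), (\ref{rho.say}) and (\ref{2.say}--\ref{11.say}) show that $\Omega_p$ contains the full residue classes in the third column below.
$$
\begin{array}{c|c|c|c}
p&\mbox{modulus}&\mbox{classes in $\Omega_p$}&\mbox{some values of $z^d$}\\
\hline
2&2&0&0,\ 1\\
3&3&\pm1&0,\ 1\\
5&25&0,\ \pm2,\ \pm6,\ \pm8,\ \pm11&0,\ \pm1,\ \pm7\\
11&11&0,\ \pm2,\ \pm5&0,\ \pm1
\end{array}
$$
For the last column we use that $d$ is odd; note that $\{\pm1,\pm7\}$ is a group of order 4 modulo 25.

In each row, every residue class is the sum of an entry of the third column and an entry of the fourth. This is clear for $p=2,3,11$. For $p=5$, the classes that are not listed are, up to sign,
$$
3=2+1,\quad 4=11-7,\quad 5=-2+7,\quad 9=2+7,\quad 10=11-1,\quad 12=11+1.
$$
Hence there is an integer $z_0\neq0$ such that $n-z_0^d\in\Omega_p$.

Since $z_0\neq0$, the set $\{n-z^d: z\in\z_p\}$ contains a neighborhood of $n-z_0^d$. So it contains one of the sums $\sum_i x_i(t)^5$ used in the definition of $\Omega_p$. The corresponding $\ba$ is good at $p$. \qed
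\end{say}

\section{Choosing rational parameters}

\begin{notation}
For a finite set of primes $\Sigma$, let $\z_\Sigma\subset\q$ be the ring of numbers that are integral outside $\Sigma$. By the Chinese remainder theorem, it is dense in $\prod_{p\in\Sigma}\q_p$.
\end{notation}

For the last parameter we need some control of the numerator as well.

\begin{lem}\label{dir.lem}
Let $\Sigma$ be a finite set of primes containing those that divide $6d$, and let $V_p\subset\q_p^\times$ be nonempty, open sets for $p\in\Sigma$. Then there is an $h\in\z_\Sigma$, lying in every $V_p$, such that $\gcd(d,q-1)=1$ for every prime $q\notin\Sigma$ with $\ord_q h>0$.
\end{lem}

Proof. Pick $h_p\in V_p$ and set $D:=\prod_{p\in\Sigma}p^{\ord_p h_p}$. There is an integer $M$, whose set of prime factors is $\Sigma$, and an integer $c$ prime to $M$, such that $Dm$ lies in every $V_p$ for all integers $m\equiv c\bmod M$.

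Let $k=2$ if $c\equiv1\bmod 3$, and $k=3$ otherwise. For every odd $p\in\Sigma$, we can write $c$ as a product of $k$ units of $\z_p$, none of them $\equiv1\bmod p$. For $p=3$, take all the factors $\equiv-1$. For $p\geq5$, let the first $k-2$ factors be $-1$. The next factor determines the last one, and it has to avoid at most 2 of the $p-1$ unit classes.

Thus $c\equiv c_1\cdots c_k\bmod M$, where the $c_i$ are prime to $M$, and $c_i\not\equiv1\bmod p$ for every odd $p\in\Sigma$. By Dirichlet's theorem there are primes $q_i\equiv c_i\bmod M$. Since $d$ is odd, it is prime to every $q_i-1$. So $h:=Dq_1\cdots q_k$ works. \qed

\begin{prop}\label{global.prop}
There is an admissible $\ba\in\q^4$ that is good at every prime.
\end{prop}

Proof. Call a tuple of at most 3 numbers {\it extendable at $p$} if it is an initial segment of a quadruple in $\q_p^4$ that is good at $p$. If this holds, then the possible next entries form a nonempty, open subset of $\q_p^\times$ by (\ref{good.defn}). So, if a rational tuple is extendable at every $p\in\Sigma$, then its next entry can be chosen in $\z_\Sigma$, for all $p\in\Sigma$ simultaneously.

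Let $\Sigma_0$ consist of the primes $\leq C$ and the primes dividing $dn$. By (\ref{local.prop}), the empty tuple is extendable at every $p\in\Sigma_0$. Note that (\ref{crit.lem}.2) is available for every $p\notin\Sigma_0$.

\medskip
{\it Step \ref{global.prop}.1.} Choose $\mu\in\z_{\Sigma_0}$ such that $(\mu)$ is extendable at every $p\in\Sigma_0$. Then $\mu\neq0,\pm1$, so $\mu(1-\mu^{20})\neq0$. Let $\Sigma_1$ be the union of $\Sigma_0$ and the finitely many primes at which $\mu$ or $1-\mu^{20}$ is not a unit.

We check that $(\mu)$ is also extendable at every $p\in\Sigma_1\setminus\Sigma_0$. Take $t,\theta$ as in (\ref{weil.lem}.2), and choose $\rho\in\q_p^\times$ with $|\rho|_p$ so large that
$$
h:=-\frac{\gamma}{2(1-\mu^{10})\rho^2}\in p\z_p.
$$
Then $(\mu,\theta,\rho,h)$ is admissible, $b=1$ and $s(t)=0$. Since $\mu\in\z_p$, all the $x_i(t)$ are in $\z_p$. By (\ref{seven.prop}.1), the sum of their fifth powers is $\equiv L(t)\bmod p$, hence a unit. So (\ref{crit.lem}.2) applies.

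\medskip
{\it Step \ref{global.prop}.2.} Choose $\theta\in\z_{\Sigma_1}$ such that $(\mu,\theta)$ is extendable at every $p\in\Sigma_1$. Let $\Sigma_2$ be the union of $\Sigma_1$ and the finitely many primes at which $\theta$ or $380-\gamma^2$ is not a unit.

Let $p\in\Sigma_2\setminus\Sigma_1$. Take $h=1$, $t=0$, and $\rho\in\q_p^\times$ close to 0. By (\ref{seven.prop}.3), the $x_i(0)$ are in $\z_p$ and
$$
\textstyle\sum_i x_i(0)^5\equiv2(1-\mu^{20})\pmod p.
$$
This is a unit since $p\notin\Sigma_1$. So $(\mu,\theta)$ is extendable at $p$ by (\ref{crit.lem}.2).

\medskip
{\it Step \ref{global.prop}.3.} Choose $\rho\in\z_{\Sigma_2}$ such that $(\mu,\theta,\rho)$ is extendable at every $p\in\Sigma_2$. Let $\Sigma_3$ be the union of $\Sigma_2$ and the finitely many primes at which $\rho$ is not a unit.

If $p\in\Sigma_3\setminus\Sigma_2$, then $\mu,\theta$ are units and $\rho\in p\z_p$. Take $h=1$ and $t=0$. By (\ref{seven.prop}.2--3), the $x_i(0)$ are again in $\z_p$, and the sum of their fifth powers is congruent to the unit $2(1-\mu^{20})$. So $(\mu,\theta,\rho)$ is extendable at $p$ by (\ref{crit.lem}.2).

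\medskip
{\it Step \ref{global.prop}.4.} For $p\in\Sigma_3$, let $V_p$ be the set of those $h\in\q_p^\times$ for which $(\mu,\theta,\rho,h)$ is good at $p$. These sets are open and nonempty. Choose $h\in\z_{\Sigma_3}$ as in (\ref{dir.lem}). Then $\ba:=(\mu,\theta,\rho,h)$ is good at every $p\in\Sigma_3$.

Finally, let $p\notin\Sigma_3$. Then $p\nmid10dn$, and the first 5 numbers in (\ref{adm.defn}.1) are units at $p$. If $h$ is a unit too, then $\ba$ is good at $p$ by (\ref{crit.lem}.1). Otherwise $h\in p\z_p$ and $\gcd(d,p-1)=1$, so $\ba$ is good at $p$ by (\ref{crit.lem}.3). \qed

\begin{say}[End of the proof of Theorem~\ref{main.thm}]\label{main.pf}
Take $\ba$ as in (\ref{global.prop}), and set
$$
f_i(z):=x_i\Bigl(\frac{n-B-z^d}{A}\Bigr)\in\q[z].
$$
Then $\deg f_i\leq4d$, and (\ref{seven.prop}.1) gives the identity
$$
f_1(z)^5+\cdots+f_7(z)^5+z^d=n.
$$
Let $M$ be a positive integer such that $Mf_i\in\z[z]$ for every $i$. For each $p\mid M$, since $\ba$ is good at $p$, there is a $z_p\in\z_p$ such that all the $f_i(z_p)$ are in $\z_p$. Choose $z_0\in\z$ with $z_0-z_p\in M\z_p$ for every $p\mid M$.

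Then $f_i(z_0)-f_i(z_p)\in\z_p$ for every $p\mid M$, hence $f_i(z_0)\in\z$. Also, $f_i(z_0+MT)-f_i(z_0)\in\z[T]$. Therefore
$$
z=z_0+MT\qtq{and} x_i=f_i(z_0+MT)
$$
give a solution of (\ref{main.thm}.1) in $\z[T]$. \qed
\end{say}

\end{document}
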